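\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Prograde orbits for every mass ratio in the planar three-body problem with two equal masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a binary of two equal masses and a third body which revolve in the same sense. We prove that such prograde orbits exist, as collision-free action minimizers, for every value of the third mass and every rotation angle in $(0,\pi]$. The main difficulty is a collision inside the binary, which the usual comparison with Keplerian actions cannot exclude when the third body is heavy. We remove it by folding the Jacobi coordinates into adjacent quadrants, with three different choices of axes. The same proof enlarges the known range of the prograde double-double orbits of four bodies from $\theta\le\pi/7$ to $\theta\le\pi/4$, and it allows a central body of arbitrary mass.
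\end{abstract}

{\bf AMS classification number:} 70F07, 70F10, 70F15, 37N05

\section{Introduction}

Hill's variational orbit \cite{Hill} describes a moon which circles its planet in the sense in which the planet circles the sun. Lyapunov \cite{Ly} justified Hill's series on an explicit interval of periods, and Siegel \cite{Si} constructed such orbits in the full three-body problem when the binary is sufficiently tight. Far from this perturbative regime, families in which the two revolutions have equal or opposite senses were computed by Broucke \cite{Br}, Hadjidemetriou \cite{Ha} and H\'enon \cite{He}.

To be precise, identify the plane with $\C$ and put the center of mass at the origin. A collision-free solution $q=(q_1,q_2,q_3)$ is a \emph{prograde orbit} with period $T$ and rotation angle $\phi>0$ if
\begin{itemize}
\item $q(t+T)=e^{i\phi}q(t)$, and $q_3$ never lies on the segment $[q_1,q_2]$;
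\item during one period, $q_3-q_1$ and $q_3-q_2$ turn by $\phi$, while $q_2-q_1$ turns by $\phi+2\pi$.
\end{itemize}
Replacing $\phi+2\pi$ by $\phi-2\pi$ gives the \emph{retrograde} orbits.

Poincar\'e \cite{Po} proposed to find solutions with prescribed turning angles by minimizing the action, and he saw that collisions are the obstacle. After the figure-eight orbit \cite{CM}, Chen \cite{Ch} overcame this obstacle for retrograde orbits with $\phi\in(0,\pi]$ and a large set of masses. Prograde orbits are harder, because one side of the triangle makes more than a full turn, and in that situation even the Keplerian minimizer has a collision. Chen and Lin \cite{CL} obtained some prograde orbits by imposing the additional symmetry that is available when two masses are equal. Kuang and Yan \cite{KY1} obtained their four-body analogue, the prograde double-double orbits, for $\theta=\phi/4\in(0,\pi/7]$.

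These proofs compare a test path with Keplerian lower bounds for the action of collision paths. For three bodies such a comparison restricts the masses, and it breaks down in the lunar case of a heavy third body (see Remark \ref{rem:level}). This leaves the following question. \emph{If the binary has equal masses, do prograde orbits exist for every third mass, in the whole range $\phi\in(0,\pi]$ of Chen's retrograde theorem?} We show that they do. To our knowledge, no explicit range of angles valid for all mass ratios had been established.

We minimize the action
\[
\A(q)=\int_0^1\Big(\sum_i\frac{m_i}{2}|\dot q_i|^2+\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}\Big)dt
\]
over a quarter of the period, in two settings. Each is described by two vectors $u,Z\in\C$.

\smallskip\noindent
\textbf{Setting I.} The masses are $m_1=m_2=1$ and $m_3=\mu>0$. The scaled Jacobi coordinates are defined by
\[
q_2-q_1=2\sigma u,\qquad q_3-\tfrac12(q_1+q_2)=\sigma Z,\qquad \sigma=(2+\mu)^{1/3}.
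\]
\textbf{Setting II.} Four unit masses form a parallelogram, $q_3=-q_2$ and $q_4=-q_1$, and a mass $m_0\ge0$ rests at the origin. The value $m_0=0$ gives the four-body problem. Here
\[
q_1-q_2=\sigma u,\qquad q_1+q_2=\sigma Z,\qquad \sigma=(4+8m_0)^{1/3}.
\]

Fix $\theta\in(0,\pi/4]$, and set $n=\theta+\pi/2$ and $\R_+=[0,\infty)$. Let $\Gamma$ be the set of paths $(u,Z)\in H^1([0,1],\C^2)$ which satisfy
\begin{equation}\label{bc}
u(0),Z(0)\in\R_+,\quad u(0)\le Z(0),\qquad Z(1)\in e^{i\theta}\R_+,\quad u(1)\in e^{in}\R_+,
\end{equation}
together with the topological constraint
\begin{equation}\label{top}
\text{either $u$ has a zero, or $\arg u$ increases by exactly $n$ on $[0,1]$.}
\end{equation}
Thus the bodies start on a line in a given order. They end at an isosceles triangle in Setting I and at a rectangle in Setting II. Our main results are the following.

\begin{theorem}\label{thm1}
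In Setting I, let $\mu>0$ and $\theta\in(0,\pi/4]$. The action attains its minimum on $\Gamma$. Every minimizer is collision-free and extends to a prograde orbit with period $4$ and rotation angle $4\theta$.

Hence, by scaling, prograde orbits exist for all masses with $m_1=m_2$, all $T>0$ and all $\phi\in(0,\pi]$.
\end{theorem}

\begin{theorem}\label{thm2}
In Setting II, let $m_0\ge0$ and $\theta\in(0,\pi/4]$. The action attains its minimum on $\Gamma$. Every minimizer extends to a collision-free solution with $q(t+4)=e^{4i\theta}q(t)$. The segment $[q_1,q_2]$ never contains the origin. During one period its midpoint turns by $4\theta$, while $q_1-q_2$ turns by $4\theta+2\pi$.
\end{theorem}

\begin{remark}
The ratio of the inner to the outer mean motion is $(\phi+2\pi)/\phi$, so both theorems cover all ratios from $3$ to $\infty$. The orbits are periodic in the inertial frame when $\phi/\pi$ is rational. We do not treat $\phi>\pi$, nor a binary with unequal masses, and we do not claim uniqueness.
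\end{remark}

The main tool is the geometric argument of Kuang, Ouyang, Xie and Yan \cite{KOXY}, which originates in \cite{KY1} and is developed further in \cite{KY2}. Folding the two Jacobi vectors into adjacent quadrants keeps the kinetic energy and does not increase the potential, whatever the third mass is. A prograde path does not fit into a pair of adjacent quadrants, since $u$ turns by more than $\pi/2$. However, a collision $u=0$ cuts the path into arcs which do fit, each for its own axes.

Two points are specific to the present problem. The first is a fold along the diagonals. It turns a collision at $t=1$, which no local deformation is guaranteed to remove, into a collision at $t=0$, which can be removed. The second is an estimate, uniform in the masses, which controls all the other collisions at once.

Section \ref{s2} gives the existence of a minimizer and the Keplerian bounds. Section \ref{s3} excludes all collisions other than $u=0$. The collision $u=0$ is excluded at $t=0$ in Section \ref{s4} and in $(0,1]$ in Section \ref{s5}. Section \ref{s6} extends the minimizer to all times.

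\section{Coercivity and Keplerian lower bounds}\label{s2}

We write $z\cdot w$ for the Euclidean scalar product on $\C$, and we put
\[
K(z)=\int_0^1\Big(\frac12|\dot z|^2+\frac1{|z|}\Big)dt,\qquad
V(u,Z)=\frac1{|Z+u|}+\frac1{|Z-u|},
\]
\[
E(u,Z)=K(Z+u)+K(Z-u)=\int_0^1\big(|\dot u|^2+|\dot Z|^2+V(u,Z)\big)dt .
\]
Following \cite{Ve,ZZ,Ch}, we split the action into Keplerian terms. Substituting the coordinates gives $\sigma\A=F$, where
\begin{align}
F&=K(2u)+\mu E &&\text{in Setting I},\label{FI}\\
F&=2K(u)+2K(Z)+gE,\quad g=1+4m_0\ge1, &&\text{in Setting II}.\label{FII}
\end{align}
In both settings
\begin{equation}\label{F}
F(u,Z)=\int_0^1\Big(A|\dot u|^2+\frac B{|u|}+C|\dot Z|^2+\frac D{|Z|}+\gamma V(u,Z)\Big)dt
\end{equation}
with constants $A,B,C,\gamma>0$ and $D\ge0$. The term $D/|Z|$ is absent in Setting I. The functional $F$ is invariant under time reversal, under $u\mapsto-u$, and under any orthogonal map applied to both $u$ and $Z$.

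\begin{proposition}\label{exist}
$F$ attains its minimum on $\Gamma$.
\end{proposition}

\begin{proof}
If $f(0)\in\R$ and $f(1)\in e^{i\omega}\R$, then $|f(0)|\,|\sin\omega|\le|f(1)-f(0)|\le\|\dot f\|_{L^2}$. Apply this to $Z$ with $\omega=\theta$ and to $u$ with $\omega=n$. It shows that a minimizing sequence is bounded in $H^1$; the infimum is finite by the test path of Lemma \ref{test} below. A subsequence converges weakly in $H^1$ and uniformly.

The conditions \eqref{bc} pass to the limit. If the limit $u$ has no zero, then the approximating paths eventually have none, and their turning angles converge to that of $u$. So \eqref{top} holds as well. Finally, $F$ is weakly lower semicontinuous by Fatou's lemma.
\end{proof}

For $z\in H^1([0,T],\C)$, let $\Theta(z)$ be the total variation of $\arg z$, with $\Theta(z)=\infty$ if $z$ has a zero. The next bound is due to Gordon \cite{Go} and Chen \cite{Ch}. We recall its proof in the form we need.

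\begin{lemma}\label{kepler}
Let $\Theta_*=\min\{\Theta(z),\pi\}$. Then
\[
\int_0^T\Big(\frac12|\dot z|^2+\frac1{|z|}\Big)dt\ \ge\ \frac32\,\Theta_*^{2/3}\,T^{1/3}.
\]
\end{lemma}

\begin{proof}
We may assume that $\Theta_*>0$ and $I=\int_0^Tdt/|z|<\infty$. Introduce the time $s\in[0,1]$ by $ds=dt/(I|z|)$, and put $\zeta=|z|^{1/2}e^{i\omega/2}$. If $z$ has no zero, we take $\omega(t)$ to be $\Theta_*/\Theta(z)$ times the variation of $\arg z$ on $[0,t]$. Otherwise we take $\omega=0$. Then
\[
\int_0^1|\zeta'|^2ds\le\frac I4\int_0^T|\dot z|^2dt,\qquad \int_0^1|\zeta|^2ds=\frac TI .
\]
In the first case $\zeta$ joins two lines through $0$ which make the angle $\Theta_*/2\le\pi/2$. The eigenfunctions for these boundary conditions are $e^{i\kappa s}$ with $\kappa\in\Theta_*/2+\pi\mathbb Z$. In the second case $\zeta$ is real and has a zero. In both cases $\int|\zeta'|^2\ge(\Theta_*/2)^2\int|\zeta|^2$. The action is therefore at least $\Theta_*^2T/(2I^2)+I$, and the inequality of arithmetic and geometric means concludes the proof.
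\end{proof}

In particular, every path in $\Gamma$ satisfies
\begin{equation}\label{low}
K(u)\ge\tfrac32n^{2/3},\qquad K(2u)\ge\tfrac32n^{2/3},\qquad K(Z)\ge\tfrac32\theta^{2/3}.
\end{equation}

\section{Exclusion of the outer collisions}\label{s3}

We choose a test path which bounds the term $E$ alone, independently of its weight in $F$.

\begin{lemma}\label{test}
Every minimizer of $F$ on $\Gamma$ satisfies $E<3(\pi/2)^{2/3}$.
\end{lemma}

\begin{proof}
Take $\hat u=re^{int}$ and $\hat Z=Re^{i\theta t}$, with $R=\theta^{-2/3}$ and $\rho=r/R<1$. This path belongs to $\Gamma$. The angle between $\hat u$ and $\hat Z$ runs uniformly through $[0,\pi/2]$, and $V$ is an even $\pi$-periodic function of that angle. Hence the integral of $V$ equals its mean over a full circle:
\[
\int_0^1V(\hat u,\hat Z)\,dt=\frac2R\sum_{j\ge0}\Big[4^{-j}\binom{2j}{j}\Big]^2\rho^{2j}\le\frac2R\Big(1+\frac{\rho^2}{4(1-\rho^2)}\Big).
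\]
It follows that
\begin{equation}\label{Etest}
E(\hat u,\hat Z)\le3\theta^{2/3}+n^2r^2+\eta,\qquad \eta=\frac{\theta^{2/3}\rho^2}{2(1-\rho^2)} .
\end{equation}
Since $\theta\le\pi/4$, we have $\theta/n\le1/3$, $\theta^{2/3}<0.852$ and $n^{2/3}<1.771$. Both choices of $r$ below give $\rho^3\le1/18$, so that $\rho^2<0.146$ and $\eta<0.073$. Let $(u,Z)$ be a minimizer.

In Setting I take $r=\frac12n^{-2/3}$. Then $K(2\hat u)=\frac32n^{2/3}\le K(2u)$, and \eqref{FI} gives
\[
E(u,Z)\le E(\hat u,\hat Z)\le3\theta^{2/3}+\tfrac14n^{2/3}+\eta<3.08 .
\]

In Setting II take $r=\big((1+g)n^2\big)^{-1/3}$. Then
\[
2K(\hat u)+gn^2r^2=3(1+g)^{1/3}n^{2/3},\qquad 2K(\hat Z)=3\theta^{2/3}.
\]
By \eqref{FII}, \eqref{low} and \eqref{Etest},
\[
E(u,Z)\le3\theta^{2/3}+3n^{2/3}\,\frac{(1+g)^{1/3}-1}{g}+\eta .
\]
By concavity the fraction is at most $2^{1/3}-1<0.26$ for $g\ge1$. Thus $E(u,Z)<2.556+1.382+0.073=4.011$.

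Since $3(\pi/2)^{2/3}>4.05$, the lemma holds in both settings.
\end{proof}

\begin{proposition}\label{outer}
Every minimizer $(u,Z)$ has the following properties.
\begin{enumerate}
\item[(a)] $Z(t)+su(t)\ne0$ for all $t\in[0,1]$ and $s\in[-1,1]$.
\item[(b)] $\arg Z$ increases by exactly $\theta$ on $[0,1]$.
\item[(c)] If $u(t_0)=0$, then $Z(t_0)\cdot Z(0)>0$ and $Z(t_0)\cdot Z(1)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $a=Z+u$ and $b=Z-u$. By \eqref{bc}, the reflection in the line $e^{i\theta}\R$ maps $b(1)$ to $a(1)$. So we can follow $a$ by the reflected and time-reversed path $b$. The result is a path in $H^1([0,2],\C)$ with Keplerian action $E$ and angular variation $\Theta(a)+\Theta(b)$. Since $\frac32\pi^{2/3}2^{1/3}=3(\pi/2)^{2/3}$, Lemmas \ref{kepler} and \ref{test} yield
\begin{equation}\label{var}
\Theta(a)+\Theta(b)<\pi .
\end{equation}
In particular $a$ and $b$ have no zeros, and by \eqref{bc} both start on the positive real axis. Let $\vartheta_a$ and $\vartheta_b$ be their continuous arguments starting from $0$. Then $|\vartheta_a|+|\vartheta_b|<\pi$ at all times.

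(a) The vectors $a(t)$ and $b(t)$ never have opposite directions, so the segment between them misses the origin.

(b) A continuous argument of $Z=(a+b)/2$ starts from $0$ and stays between $\vartheta_a$ and $\vartheta_b$. As $|a(1)|=|b(1)|$, its final value is $\frac12(\vartheta_a(1)+\vartheta_b(1))\in(-\pi/2,\pi/2)$. This value is congruent to $\theta$ modulo $2\pi$, so it equals $\theta$.

(c) Here $a(t_0)=b(t_0)=Z(t_0)$. By \eqref{var}, twice the angle between $Z(t_0)$ and $Z(0)$ is less than $\pi$, which is the first inequality. Also by \eqref{var}, the angles from $Z(t_0)$ to $a(1)$ and to $b(1)$ have a sum less than $\pi$. So their cosines have a positive sum. Since $|a(1)|=|b(1)|$, this says that $Z(t_0)\cdot(a(1)+b(1))>0$.
\end{proof}

By (a), the only collision still possible is $u=0$.

\begin{remark}\label{rem:level}
Comparing the circular test paths with the Keplerian bounds cannot exclude this last collision for all masses. In Setting I, those bounds give $F\ge\frac32\pi^{2/3}+3\mu\theta^{2/3}$ for a path with $u=0$. On the other hand, for any radii $r<R$,
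\[
F(\hat u,\hat Z)\ge\tfrac32(1+\mu/2)^{1/3}n^{2/3}+3\mu\theta^{2/3}.
\]
The comparison therefore requires $\mu<2(\pi^2/n^2-1)$. This bound is less than $6$ for every $\theta$, and it equals $14/9$ for $\theta=\pi/4$.
\end{remark}

\section{No binary collision at $t=0$}\label{s4}

Given an orthonormal frame of the plane, the \emph{fold} onto one of its closed quadrants replaces each coordinate by its absolute value, with the sign belonging to that quadrant. The fold fixes the points of the quadrant. Two quadrants are \emph{adjacent} if they share a half-axis. The following lemma is the geometric argument of \cite{KOXY}.

\begin{lemma}\label{fold}
Let $(u,Z)$ be an $H^1$ path on an interval. Fold $u$ and $Z$ onto two adjacent closed quadrants of any fixed orthonormal frame. Then the new path $(u^*,Z^*)$ is in $H^1$, and the integrand of \eqref{F} does not increase, almost everywhere.
\end{lemma}

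\begin{proof}
The fold preserves $|u|$ and $|Z|$, and it preserves $|\dot u|$ and $|\dot Z|$ almost everywhere. In the coordinates of the frame,
\[
|u^*\cdot Z^*|=\big|\,|u_1Z_1|-|u_2Z_2|\,\big|\le|u\cdot Z| .
\]
With $S=|u|^2+|Z|^2$ and $p=u\cdot Z$, we have $V=(S+2p)^{-1/2}+(S-2p)^{-1/2}$. This is an even convex function of $p$, so it is nondecreasing in $|p|$.
\end{proof}

We also need to replace a collision by a parabolic arc. This is a classical device; see \cite{Ma,TV,FGN}, and \cite{CY} for restricted problems. The version below needs neither isolated collisions nor limiting directions.

Let $(u,Z)$ be a minimizer with $u(t_0)=0$ for some $t_0\in[0,1)$. Since the action is finite, $u$ vanishes on no interval. For small $\varepsilon>0$, let $t_+$ be the first time after $t_0$ at which $|u|=\varepsilon$. If $t_0>0$, let $t_-$ be the last such time before $t_0$; if $t_0=0$, put $t_-=0$. Then $t_\pm\to t_0$ as $\varepsilon\to0$.

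\begin{lemma}\label{deform}
Suppose that for each small $\varepsilon$ a real number $\Delta$ is given, such that
\begin{enumerate}
\item[(i)] $u(t_+)=\varepsilon e^{i\Delta}$ and $|\Delta|\le3\pi/4$, if $t_0=0$;
\item[(ii)] $u(t_+)=e^{i\Delta}u(t_-)$ and $|\Delta|\le7\pi/4$, if $t_0>0$.
\end{enumerate}
Then, for small $\varepsilon$, one can replace $u|_{[t_-,t_+]}$ by an arc which avoids $0$ and turns by $\Delta$, and rescale the time of $u$ linearly back to $[0,1]$, so that the resulting path $\tilde u$ satisfies $F(\tilde u,Z)<F(u,Z)$. In case (i) the new arc starts at a point of $(0,\varepsilon]$.
\end{lemma}

\begin{proof}
Write $J(u)=\int(A|\dot u|^2+B/|u|)\,dt$. We use the inequality
\begin{equation}\label{amgm}
A|\dot u|^2+\frac B{|u|}\ge2\sqrt{AB}\,\frac{|\dot u|}{|u|^{1/2}},
\end{equation}
which is an equality when $A|\dot u|^2=B/|u|$. It shows that $[t_-,t_+]$ contributes to $J(u)$ at least $4\sqrt{AB\varepsilon}$ in case (i), and at least $8\sqrt{AB\varepsilon}$ in case (ii). The length of this interval satisfies
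\[
\delta=t_+-t_-\le\varepsilon\int_{t_-}^{t_+}\frac{dt}{|u|}=o(\varepsilon).
\]

The new arc is $\zeta^2$, where $\zeta$ runs along a straight segment. In case (i) the segment goes from $\sqrt\varepsilon\cos(\Delta/2)$ to $\sqrt\varepsilon e^{i\Delta/2}$, and its length is $\ell=\sqrt\varepsilon\,|\sin(\Delta/2)|$. In case (ii) it goes from a square root $\zeta_-$ of $u(t_-)$ to $e^{i\Delta/2}\zeta_-$, and $\ell=2\sqrt\varepsilon\,|\sin(\Delta/4)|$. In both cases $0<|\zeta|^2\le\varepsilon$ on the segment, and $\zeta^2$ turns by $\Delta$.

Parametrize the arc so that \eqref{amgm} is an equality. Its contribution to $J$ is then $4\sqrt{AB}\,\ell$, and its duration is
\[
\delta'=2\sqrt{A/B}\int|\zeta|^2\,|d\zeta|=O(\varepsilon^{3/2}).
\]
By the bounds on $\Delta$, the replacement lowers $J$ by at least $c\sqrt\varepsilon$, where $c>0$ does not depend on $\varepsilon$. The modified path has duration $1+\delta'-\delta=1+o(\varepsilon)$, so the linear time change alters $J$ by $o(\varepsilon)$. Hence
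\[
J(\tilde u)\le J(u)-c\sqrt\varepsilon+o(\varepsilon).
\]

For each $t$, one of two things happens. Either $\tilde u(t)=u(t')$ with $|t'-t|=o(\varepsilon)$, or $|\tilde u(t)|\le\varepsilon$ and $|t-t_0|=o(\varepsilon)$. These estimates are uniform in $t$. Since $u$ is H\"older continuous with exponent $1/2$, we get $\|\tilde u-u\|_\infty=o(\sqrt\varepsilon)$. By Proposition \ref{outer}(a), $V$ is Lipschitz near the trajectory of the minimizer, so $\int V$ changes by $o(\sqrt\varepsilon)$. The other terms of \eqref{F} depend only on $Z$, and they are unchanged. Thus $F(\tilde u,Z)\le F(u,Z)-c\sqrt\varepsilon+o(\sqrt\varepsilon)$.
\end{proof}

\begin{proposition}\label{at0}
Every minimizer satisfies $u(0)\ne0$.
\end{proposition}

\begin{proof}
Suppose that $u(0)=0$, and use the frame $(e^{i\theta},ie^{i\theta})$ of the final configuration. Both endpoints of $Z$ lie in the closed quadrant $\{\theta-\pi/2\le\arg\le\theta\}$. Both endpoints of $u$ lie in the adjacent closed quadrant $\{\theta\le\arg\le n\}$. Fold $Z$ and $u$ onto these quadrants. The endpoints do not move and $u$ keeps its zero, so the folded path is in $\Gamma$. By Lemma \ref{fold} it is again a minimizer. We may therefore assume that $\arg u\in[\theta,n]$ wherever $u\ne0$.

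Apply Lemma \ref{deform}(i) with $\Delta=\arg u(t_+)\in[\theta,n]$, which is allowed because $n\le3\pi/4$. We have $Z(0)>0$ by Proposition \ref{outer}(a), so $(\tilde u,Z)$ satisfies \eqref{bc} for small $\varepsilon$. If $\tilde u$ has no zero, it turns by $\Delta$ on the new arc and by $n-\Delta$ afterwards. So \eqref{top} holds in any case. Thus $(\tilde u,Z)\in\Gamma$ has smaller action than the minimizer, which is impossible.
\end{proof}

\section{Analysis of binary collisions in $(0,1]$}\label{s5}

\subsection{The collision at $t=1$}

The argument of Proposition \ref{at0} does not carry over to the other end. Folding in the initial frame gives only $\arg u\in[-\pi/2,0]$ before a collision at $t=1$. To reach the final ray, a new arc would have to turn by an angle between $n$ and $n+\pi/2$, and this may exceed $\pi$. We use a global comparison instead.

\begin{proposition}\label{at1}
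Every minimizer satisfies $u(1)\ne0$.
\end{proposition}

\begin{proof}
Suppose that $u(1)=0$, and use the diagonal frame $(e^{-i\pi/4},e^{i\pi/4})$. Since $\theta\le\pi/4$, both endpoints of $Z$ lie in the closed quadrant $\{|\arg|\le\pi/4\}$. Fold $Z$ onto this quadrant, and fold $u$ onto the adjacent quadrant $\{\pi/4\le\arg\le3\pi/4\}$. The endpoints of $Z$ do not move, and $u^*(1)=0$. The point $u(0)=r_0\ge0$ has the coordinates $(r_0/\sqrt2,r_0/\sqrt2)$, so it is sent to
\[
u^*(0)=\frac{r_0}{\sqrt2}\big(-e^{-i\pi/4}+e^{i\pi/4}\big)=ir_0 .
\]
Thus the fold has changed the initial collinear configuration into one with $u^*(0)\perp Z^*(0)$.

Now reverse the time and reflect the plane, by setting
\[
v(t)=-e^{i\theta}\,\overline{u^*(1-t)},\qquad W(t)=e^{i\theta}\,\overline{Z^*(1-t)} .
\]
Then
\[
v(0)=0,\qquad W(0)=|Z(1)|,\qquad v(1)=r_0e^{in},\qquad W(1)=Z(0)\,e^{i\theta}.
\]
Hence $(v,W)\in\Gamma$. By the invariances of $F$ and Lemma \ref{fold},
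\[
F(v,W)=F(u^*,Z^*)\le F(u,Z).
\]
So $(v,W)$ is a minimizer with $v(0)=0$, contrary to Proposition \ref{at0}.
\end{proof}

\subsection{Collisions at interior times}

Marchal's theorem \cite{Ma} does not apply at interior times, because removing a collision in an arbitrary way may violate \eqref{top}. We fold the two sides of the collision separately, in order to bound the angle which the constraint imposes on the new arc.

\begin{proposition}\label{inside}
Every minimizer satisfies $u(t)\neq0$ for $0<t<1$.
\end{proposition}

\begin{proof}
Suppose that $u(t_0)=0$ with $0<t_0<1$.

On $[0,t_0]$ use the frame $(1,i)$. By Proposition \ref{outer}(c), $Z(t_0)$ lies in the first or the fourth closed quadrant. Fold $Z$ onto that quadrant and $u$ onto the other of the two. Both quadrants contain $\R_+$, so the values of $u$ and $Z$ at $0$ and at $t_0$ do not change.

On $[t_0,1]$ use the frame $(e^{i\theta},ie^{i\theta})$. Again by Proposition \ref{outer}(c), $Z(t_0)$ lies in the fourth or the first closed quadrant of this frame. In the former case fold $Z$ onto the fourth quadrant and $u$ onto the first. In the latter case fold $Z$ onto the first quadrant and $u$ onto the second. The values at $t_0$ and at $1$ do not change.

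The folded path is in $\Gamma$, and by Lemma \ref{fold} it is a minimizer. We may thus assume that, wherever $u\ne0$, it has an argument $\psi$ with
\[
\psi\in[-\pi/2,\pi/2]\ \text{ on }[0,t_0),\qquad \psi\in[\theta,\theta+\pi]\ \text{ on }(t_0,1].
\]
Put $\Delta=\psi(t_+)-\psi(t_-)$. Then $\theta-\pi/2\le\Delta\le\theta+3\pi/2$, so $|\Delta|\le7\pi/4$ and Lemma \ref{deform}(ii) applies.

The path $(\tilde u,Z)$ has the same endpoints as $(u,Z)$. If $\tilde u$ has no zero, then $\psi(0)=0$ and $\psi(1)=n$, and $\tilde u$ turns by
\[
\psi(t_-)+\Delta+\big(n-\psi(t_+)\big)=n .
\]
So $(\tilde u,Z)$ belongs to $\Gamma$ and has smaller action than the minimizer, which is impossible.
\end{proof}

Propositions \ref{outer}, \ref{at0}, \ref{at1} and \ref{inside} combine to give the following.

\begin{corollary}\label{free}
Along every minimizer, none of $u$, $Z$, $Z+u$ and $Z-u$ vanishes on $[0,1]$. The vector $u$ turns by $\theta+\pi/2$, and $Z$ turns by $\theta$.
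\end{corollary}

\section{First variation and extension of the minimizing path}\label{s6}

\begin{lemma}\label{first}
Every minimizer solves Newton's equations on $[0,1]$, and
\begin{equation}\label{nat}
\dot u(0),\dot Z(0)\in i\R,\qquad \dot u(1)\in e^{i\theta}\R,\qquad \dot Z(1)\in ie^{i\theta}\R .
\end{equation}
\end{lemma}

\begin{proof}
By Corollary \ref{free} we have $0<u(0)<Z(0)$, $u(1)\ne0$ and $Z(1)\ne0$. Also, the turning angle of $u$ is unchanged by small perturbations which keep the endpoints on their lines. So the minimizer is an interior point of $\Gamma$ in the linear space
\[
\big\{(u,Z)\in H^1:\ u(0),Z(0)\in\R,\ \ u(1)\in ie^{i\theta}\R,\ \ Z(1)\in e^{i\theta}\R\big\},
\]
and $F$ is smooth near it. Variations with compact support in $(0,1)$ give the Euler--Lagrange equations. These are Newton's equations, because in Setting II the parallelogram configurations with $m_0$ at the origin form an invariant subsystem.

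For a general variation $(\xi,\Xi)$ in the linear space, what remains of the first variation is
\[
\big[\,2A\,\dot u\cdot\xi+2C\,\dot Z\cdot\Xi\,\big]_0^1=0 .
\]
Thus each end velocity is orthogonal to the corresponding line, which is \eqref{nat}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
A minimizer exists by Proposition \ref{exist}. Every minimizer is a collision-free solution, by Corollary \ref{free} and Lemma \ref{first}. The two transformations
\[
(u,Z)(t)\mapsto(\bar u,\bar Z)(-t),\qquad
(u,Z)(t)\mapsto\big(-e^{2i\theta}\bar u,\ e^{2i\theta}\bar Z\big)(2-t)
\]
map solutions to solutions. By \eqref{bc} and \eqref{nat}, the first fixes the position and velocity of the minimizer at $t=0$, and the second fixes them at $t=1$. Uniqueness for the initial value problem shows that the minimizer extends to a collision-free solution on $\R$ which is invariant under both. Composing the two transformations gives
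\[
u(t+2)=-e^{2i\theta}u(t),\qquad Z(t+2)=e^{2i\theta}Z(t).
\]
Hence $q(t+4)=e^{4i\theta}q(t)$.

Each transformation reverses both the time and the orientation of the plane, so it preserves turning angles. During one period, $u$ therefore turns by $4n=4\theta+2\pi$, and $Z$ turns by $4\theta$.

By Proposition \ref{outer}(a) and the symmetries, $Z+su\ne0$ for all $t\in\R$ and $s\in[-1,1]$. In Setting I this means that $q_3\notin[q_1,q_2]$. In Setting II it means that $0\notin[q_1,q_2]$, which completes the proof of Theorem \ref{thm2}.

Finally, the angle by which $Z+su$ turns during one period is continuous in $s$ and belongs to $4\theta+2\pi\mathbb Z$. So it equals $4\theta$ for all $s\in[-1,1]$. In Setting I the values $s=\pm1$ correspond to $q_3-q_1$ and $q_3-q_2$. Thus the solution is a prograde orbit, and Theorem \ref{thm1} follows.
\end{proof}

\begin{remark}
The threshold $\theta=\pi/4$ is exactly what the diagonal fold of Proposition \ref{at1} allows, and we do not expect it to be sharp for existence. For fixed $\theta>\pi/4$, the endpoints of $Z$ no longer lie in one quadrant of the diagonal frame. Whether every mass ratio admits a prograde minimizer for all $\theta<\pi/2$ is not decided here.
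\end{remark}

\begin{thebibliography}{99}
\bibitem{Ly} A. M. Lyapunov, On the series proposed by Hill for the representation of the motion of the moon (1896), English translation by T. S. Ligon, arXiv:2012.00534.
\end{thebibliography}

\end{document}
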